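\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{A short proof of the Fox--Loh theorem on edges in triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}

\begin{document}
\maketitle

\begin{abstract}
  Answering a question of Erd\H{o}s, Fox and Loh constructed $n$-vertex
  graphs with $(1/4-o(1))n^2$ edges in which each edge lies in at least
  one and at most $n^{14/\log\log n}$ triangles. We give a one-page
  proof of their theorem, with the same number of edges and with $7$ in
  place of $14$. The graph is an explicit union of triangles
  $\{a,b,a+b\}$, and its analysis consists of one application each of
  Hoeffding's inequality and the parallelogram law. It needs no
  rounding, sparsification, auxiliary coloring, or volume estimate.
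\end{abstract}

\section{Introduction}

The triangles that contain a given edge of a graph form a \emph{book},
and the greatest number of triangles on one edge is the \emph{booksize}
of the graph. Erd\H{o}s and Rothschild \cite{E87} asked how small the
booksize of a dense graph can be if no edge is free of triangles. Write
$h(n,c)$ for the least booksize of a graph with $n$ vertices and at
least $cn^2$ edges, all of which lie in triangles.

For $c>1/4$ the answer is linear: $h(n,c)\ge n/6$, by a theorem of
Edwards \cite{Ed} and of Khad\v{z}iivanov and Nikiforov \cite{KN}. For
fixed $c<1/4$, Alon and Trotter showed that $h(n,c)=O(\sqrt n)$ (see
\cite{FL}), and Erd\H{o}s \cite{E87} asked whether $h(n,c)$ is at least
a positive power of $n$. Fox and Loh \cite{FL} showed that it is not.
They obtained the following theorem with the constant $14$ in place of
$7$. Logarithms are natural throughout.

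\begin{theorem}
  \label{thm:main}
  If $n$ is large enough, then some graph on $n$ vertices has at least
  $\frac{n^2}{4}\big(1-e^{-(\log n)^{1/6}}\big)$ edges, each of which
  lies in at least one and at most $n^{7/\log\log n}$ triangles.
\end{theorem}

Our purpose is to give a simpler proof. The underlying geometry is that
of \cite{FL}: most pairs of points in a high-dimensional grid are at
nearly the same distance, and the third vertex of a triangle on such a
pair is forced to lie near its midpoint. Fox and Loh use concentration
twice, the second time to find many lattice points near the midpoint.
They bound the books by the volume of a Euclidean ball, sparsify one
vertex class at random, and delete the edges left in no triangle. Alon
\cite[Remark 2]{FL} observed that one can copy vertices instead of
sparsifying, and that one suitably rounded midpoint is then enough.
Alon, Moitra and Sudakov \cite{AMS} carried out this rounding by a
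sign-balancing argument in their work on induced matchings. The work
closest to ours is that of Alon and Shraibman \cite{AS}, who use exact
midpoints, in the spirit of the construction of Ruzsa and Szemer\'edi
\cite{RSz} from Behrend's spheres \cite{Be}. They color the grid so that
nearby points get different colors, bound the number of colors by the
volume of a ball, and turn the resulting communication protocol into a
graph in which each edge lies in exactly one triangle. Then they copy
vertices.

We take the copying from Alon, and the union of exact-midpoint triangles
from \cite{RSz,AS}. Two observations dispose of the other steps. First,
the triangles on an edge can be counted directly in this union, by one
identity that serves for all three types of edge. Hence the coloring and
the protocol are unnecessary. Second, the proofs above all confine
squared distances to a window whose width is of the order of the
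dimension $d$. The trivial count of lattice points in a ball then exceeds
the number of vertices, which is why volumes enter. But a slightly
narrower window, of width about $d^{0.99}$, still captures almost all
pairs, and for this window the trivial count is negligible. The
resulting proof applies directly to every large $n$. Its only outside
ingredient is Hoeffding's inequality, and a remark at the end shows that
this too can be avoided.

As for lower bounds, Bollob\'as and Nikiforov \cite{BN} and Potechin
\cite{Po} determined the order of the least booksize when the number of
edges is $n^2/4-n^{1+\gamma}$ with $0<\gamma\le 2/3$. For fixed $c<1/4$,
Szemer\'edi showed that $h(n,c)$ tends to infinity, and Fox's proof of
the triangle removal lemma \cite{F} gives a bound exponential in
$\log^* n$ (see \cite{FL}). The present paper does not narrow the gap
between this and $n^{O(1/\log\log n)}$.

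\section{Tools}
\label{sec:tools}

We write $[r]=\{1,\ldots,r\}$, and $\|\cdot\|$ for the Euclidean norm.
The edges will be counted with the following standard inequality.

\begin{theorem}[Hoeffding \cite{Ho}]
  \label{thm:hoeffding}
  If $Z$ is a sum of $d$ independent random variables with values in
  $[0,M]$, then
  $\pr{|Z-\E{Z}|>s}\le 2e^{-2s^2/(dM^2)}$ for all $s>0$.
\end{theorem}

The triangles will be counted with the trivial bound mentioned above.

\begin{lemma}
  \label{lem:count}
  For $T\ge0$, at most $(2d+1)^T$ vectors $w\in\mathbb{Z}^d$ satisfy
  $\|w\|^2\le T$.
\end{lemma}

\begin{proof}
  Since $\sum_i|w_i|\le\sum_i w_i^2\le T$, such a vector is a sum of
  $\lfloor T\rfloor$ terms from $\{0,\pm e_1,\ldots,\pm e_d\}$, where the
  $e_i$ are the standard basis vectors.
\end{proof}

\section{Construction}
\label{sec:construction}

Fix positive integers $r,d,t$ and a real number $T>0$. Let $\mu$ be the
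average of $\|a-b\|^2$ over all $a,b\in[r]^d$, and call a vector $x$
\emph{typical} if $\mu-T/2\le\|x\|^2\le\mu+T/2$.

\medskip

\noindent\textbf{Construction.}\, The graph $G$ has three disjoint
vertex classes $A$, $B$, $C$. Each of $A$ and $B$ consists of $t$ copies
of every point of $[r]^d$, and $C=[2r]^d$. In formulas, a vertex stands
for its point. For all $a\in A$ and $b\in B$ such that $a-b$ is typical,
put into $G$ the three edges of the triangle formed by $a$, $b$ and the
vertex $a+b\in C$.

\medskip

By definition, each edge of $G$ lies in a triangle. It remains to check
that there are many edges and that the books are small.

\begin{lemma}
  \label{lem:edges}
  The graph $G$ has at least $\big(1-2e^{-T^2/(2dr^4)}\big)|A||B|$ edges.
\end{lemma}

\begin{proof}
  For uniformly random $a\in A$ and $b\in B$, the $d$ terms of
  $\|a-b\|^2=\sum_i(a_i-b_i)^2$ are independent and lie in $[0,r^2]$.
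  By Theorem \ref{thm:hoeffding} with $s=T/2$, the vector $a-b$ fails to
  be typical with probability at most $2e^{-T^2/(2dr^4)}$.
\end{proof}

\begin{lemma}
  \label{lem:books}
  Each edge of $G$ lies in at most $t(2d+1)^T$ triangles.
\end{lemma}

\begin{proof}
  Any triangle has vertices $a\in A$, $b\in B$ and $c\in C$. The vector
  $x=a-b$ is typical because $ab$ is an edge. Put $w=a+b-c$. The edge
  $ac$ came from a triangle $\{a,b',c\}$ with $c=a+b'$, so
  $x+w=2a-c=a-b'$ is typical. Likewise $bc$ came from a triangle
  $\{a',b,c\}$ with $c=a'+b$, so $x-w=c-2b=a'-b$ is typical. The
  parallelogram law now gives
  \begin{equation}
    \label{eq:parallelogram}
    \|w\|^2=\frac{\|x+w\|^2+\|x-w\|^2}{2}-\|x\|^2\le T .
  \end{equation}
  By Lemma \ref{lem:count}, there are at most $(2d+1)^T$ possibilities
  for $w$. Any two of $a,b,c$, together with $w=a+b-c$, determine the
  point of the third, and each point has at most $t$ copies in a class.
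\end{proof}

All that is left is to choose the parameters.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Write $L=\log n$, and take
  \[
    r=\lfloor L^{1/5}\rfloor,\qquad T=L^{0.99},\qquad
    d=\left\lfloor\frac{L}{\log(4r)}\right\rfloor
     =(5+o(1))\frac{L}{\log L}.
  \]
  Thus $(4r)^d\le n<(4r)^{d+1}$. Let $t$ be the largest integer for
  which $2tr^d+(2r)^d\le n$, and add isolated vertices to $G$ until it
  has exactly $n$ vertices.

  The choice of $t$ gives $|A|+|B|\ge n-2(2r)^d\ge(1-2^{1-d})n$. Also
  $T^2/(dr^4)\ge L^{0.18}$, since $d\le L$. As $|A|=|B|$ and
  $0.18>1/6$, Lemma \ref{lem:edges} shows that for large $n$ the number
  of edges is at least
  \[
    \frac{n^2}{4}\big(1-2^{1-d}\big)^2\big(1-2e^{-L^{0.18}/2}\big)
    \ge\frac{n^2}{4}\big(1-e^{-L^{1/6}}\big).
  \]
  Finally, $t\le n/r^d<4^{d+1}r$. By Lemma \ref{lem:books}, the booksize
  is at most
  \[
    4^{d+1}r\,(2d+1)^T
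    =\exp\big(d\log 4+O(L^{0.99}\log L)\big)
    =n^{(5\log4+o(1))/\log\log n},
  \]
  and $5\log 4<7$.
\end{proof}

\noindent\textbf{Remark 1.}\, Almost all of the final bound comes from
the number $t$ of copies. These are needed only because $[2r]^d$ is $2^d$
times as large as $[r]^d$. An edge between $A$ and $B$ lies in at most
$(2d+1)^T=\exp\big((\log n)^{0.99+o(1)}\big)$ triangles.

\medskip

\noindent\textbf{Remark 2.}\, At the price of a few more lines and of
explicitness, Hoeffding's inequality can be replaced by the pigeonhole
principle, and the constant then improves to $5$. The argument combines
a pigeonhole choice of radius, as in \cite{Be}, with the standard device
of covering by random copies, used for example in \cite{CFL}.

Let $K$ and $J$ be positive integers, put $T=dr^2/J$, and let
$D=\|u-v\|^2$ for independent uniform $u,v\in[r]^d$. Let $R_k$ be the
least integer with $\pr{D\le R_k}\ge K^{-2k}$. Since
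$dr^2\ge R_0\ge\cdots\ge R_J\ge0$, some $k<J$ has $R_k-R_{k+1}\le T$.
Put $m=K^{2k+1}$. The minimum of $m$ independent copies of $D$ exceeds
$R_k$ with probability at most $(1-K^{-2k})^m\le e^{-K}\le1/K$, and is
below $R_{k+1}$ with probability at most $mK^{-2k-2}=1/K$.

Now assign points to the vertices of $A\cup B$ in $m$ independent rounds.
In each round, choose uniformly among the assignments that use every
point of $[r]^d$ exactly $t$ times in $A$ and $t$ times in $B$. Write
$v^{(j)}$ for the point of the vertex $v$ in round $j$, and let
$C=[m]\times[2r]^d$. Put in the triangle on $a$, $b$ and
$(j,a^{(j)}+b^{(j)})$ whenever $\min_i\|a^{(i)}-b^{(i)}\|^2$ lies in
$[R_{k+1},R_k]$ and is attained at $i=j$. By the previous paragraph, some
outcome has at least $(1-2/K)|A||B|$ edges. For any triangle on $a$, $b$
and $(j,z)$, the vectors $x=a^{(j)}-b^{(j)}$ and $w=a^{(j)}+b^{(j)}-z$
satisfy $\|x\|^2\ge R_{k+1}$ and $\|x\pm w\|^2\le R_k$. So
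\eqref{eq:parallelogram} still holds, and the booksize is at most
$mt(2d+1)^T$.

Take $r=\lfloor L^{1/3}\rfloor$, $J=\lceil L^{3/4}\rceil$,
$K=\lceil e^{L^{1/5}}\rceil$ and $d=\lfloor L/\log(4r)\rfloor$. Choose
$t$ largest with $2tr^d+|C|\le n$, and add isolated vertices as before.
Then $T\le L^{11/12}$ and $\log m=O(L^{0.95})=o(d)$, so
$|A|+|B|\ge(1-2^{-d/2})n$ for large $n$. The number of edges is therefore
at least $\frac{n^2}{4}(1-2^{-d/2})^2(1-2/K)\ge
\frac{n^2}{4}\big(1-e^{-L^{1/6}}\big)$, and the booksize is at most
$4^{(1+o(1))d}=n^{(3\log 4+o(1))/\log\log n}$, where $3\log4<5$.

\end{document}
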